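\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cat}{cat_0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgrade}{hgrade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Holonomy and the rational category of a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
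We prove a sharp lower bound for the rational Lusternik--Schnirelmann category of the total space of a fibration, in terms of the category of the fibre, the holonomy representation and the connecting homomorphism. It holds for any simply connected base of finite type and any holonomy, and contains both the Mapping Theorem and the Depth Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\to E\to B$ be a fibration of simply connected spaces of finite rational type, and let $\partial$ be its connecting homomorphism in rational homotopy. When $\partial=0$, the Mapping Theorem of F\'elix and Halperin \cite{FH} gives $\cat E\geq\cat F$. The base does not appear in this inequality. For a product it contributes all of $\cat B$ \cite{FHL}, while for $S^3\vee S^3\to S^3$ it contributes nothing. The problem addressed here is to find what the base is forced to contribute in a general fibration.

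Our answer is expressed through the holonomy action of $H_*(\Omega B;\QQ)$ on $H_*(F;\QQ)$. We call \textit{hereditary grade} of a module the least grade of its subquotients. Theorem \ref{main} states that, whenever $\cat F$ is finite,
\[
\cat E+\rank\partial\ \geq\ \cat F+\hgrade H_*(F;\QQ).
\]
The proof uses homotopy transfer along the word-length filtration of the model of $B$. This leads to Proposition \ref{descent}, which says that a morphism of modules killed by a sufficiently small power of the augmentation ideal of the base vanishes on the fibre.

The Depth Theorem of \cite{FHJLT} is the case where $F$ is a point. Its extension to the grade of the holonomy representation (see Section 35 of \cite{FHT}) bounds $\cat E$ from below, but does not involve $\cat F$. The closest earlier results are due to Jessup. In \cite{J1} he gained one unit in the Mapping Theorem for fibrations over odd spheres under a nilpotence condition on the holonomy. Together with the theorem of Hess \cite{Hess}, this proved the rational Ganea conjecture. He treated holonomy-nilpotent fibrations over more general bases in \cite{J2}, and related estimates appear in \cite{CFJP} and \cite{CJ}. The nilpotent case of our inequality, Corollary \ref{finite}, overlaps with this line of work. To our knowledge, the inequality is new for arbitrary holonomy.

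In the last section we compute the hereditary grade in two situations. If $F$ has finite-dimensional homology, it is the depth of $H_*(\Omega B;\QQ)$. If $B$ is elliptic, it is at least the rank of $\pi_{\mathrm{odd}}(B)$ minus the polynomial growth rate of the homology of $F$. We give examples of equality, including one in which no non-zero homotopy class of $\Omega B$ acts locally nilpotently. We do not decide whether the hereditary grade may always be replaced by the ordinary grade (see Remark \ref{open}).

\section{Minimal modules and holonomy}

We work over $\QQ$, and spaces are simply connected with homology of finite type unless they are loop spaces or products of spheres introduced in a proof. For a connected commutative dg-algebra $A$, we write $\mm_A$ for its augmentation ideal and $\DD(A)$ for the derived category of dg-modules. Graded duals are denoted by $(-)^\vee$.

Throughout, $R=(\Lambda W,d)$ is the minimal Sullivan model of $B$ and $\mm=\mm_R$. We let $L=\pi_*(\Omega B)\otimes\QQ$ and $U=UL=H_*(\Omega B)$. The quadratic part of $R$ is the cochain algebra of $L$.

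\begin{defi}
An $R$-module $M$ is \textit{admissible} if it is semifree, of the form $R\otimes G$ with $G$ bounded below and of finite type. Its \textit{fibre} is the complex $\ov M=M/\mm M$. It is \textit{minimal} if $dM\subseteq\mm M$.
\end{defi}

The following is a standard application of the perturbation lemma \cite{Gu}.

\begin{prop}\label{transfer}
Every admissible module $M$ is $R$-linearly homotopy equivalent to a minimal admissible module $R\otimes H^*(\ov M)$.
\end{prop}
\begin{proof}
Write $M=R\otimes\ov M$ with differential $d\otimes1+1\otimes\ov d+\tau$, where $\tau$ is $R$-linear with image in $\mm M$. Choose a contraction $(i,p,k)$ of $\ov M$ onto its cohomology, with $1-ip=\ov dk+k\ov d$, and extend it $R$-linearly. The image of $(k\tau)^n$ lies in $\mm^nM$, which vanishes in any given degree for large $n$. Hence the perturbation lemma applies. It gives the differential
\[
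d\otimes 1+p\tau\sum_{n\geq0}(-k\tau)^ni
\]
on $R\otimes H^*(\ov M)$, which is minimal, together with a contraction of $M$ onto this module. The new maps are sums of compositions of $i$, $p$, $k$ and $\tau$, so they are $R$-linear.
\end{proof}

Filter an admissible module by the submodules $\mm^iM$. The first page of the spectral sequence is $\Lambda W\otimes H^*(\ov M)$, and it is a dg-module over the cochain algebra of $L$. Its differential therefore defines a representation of $L$ on $H^*(\ov M)$.

\begin{defi}
The \textit{holonomy} of $M$ is the dual $U$-module $h(M)=H^*(\ov M)^\vee$.
\end{defi}

This construction is functorial and homotopy invariant. A short exact sequence of admissible modules splits as a sequence of graded $R$-modules, so its connecting homomorphism is induced by a morphism of dg-modules. It thus gives a long exact sequence of $U$-modules.

\begin{exam}\label{model}
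Let $A=R\otimes\Lambda Z$ be the minimal relative Sullivan model of a fibration $F\to E\to B$. Then $\ov A=\Lambda Z$ is the minimal model of $F$, and $h(A)$ is $H_*(F)$ with its holonomy action (see Section 31 of \cite{FHT}). The path fibration has a model $P=R\otimes\Lambda\ov W$, which is a minimal admissible resolution of $\QQ$ with $h(P)=U$.
\end{exam}

\begin{lemm}\label{ext}
Let $M$ be minimal and admissible. Filter $C=\Hom_R(P,M)$ by $C^{(i)}=\Hom_R(P,\mm^iM)$. Then $dC^{(i)}\subseteq C^{(i+1)}$, and the induced complex
\[
C^{(0)}/C^{(1)}\longrightarrow C^{(1)}/C^{(2)}\longrightarrow C^{(2)}/C^{(3)}\longrightarrow\cdots
\]
has cohomology $\Ext^i_U(h(M),U)$ in position $i$.
\end{lemm}
\begin{proof}
The first claim holds because $R$, $P$ and $M$ are minimal. As all spaces involved have finite type,
\[
C^{(i)}/C^{(i+1)}=\Hom(\Lambda\ov W,\Lambda^iW\otimes\ov M)\cong\Hom\big((\Lambda^iW)^\vee,\Hom(h(M),U)\big).
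\]
The induced differential only involves the quadratic part of the differential of $R$ and the linear parts of those of $P$ and $M$. It is the Chevalley--Eilenberg differential of $L$ with coefficients in $\Hom(h(M),U)$. The cohomology is therefore $\Ext_U^i(\QQ,\Hom(h(M),U))\cong\Ext^i_U(h(M),U)$.
\end{proof}

\section{The hereditary grade}

In this section we give a criterion for a morphism to vanish on fibres.

\begin{defi}
For a graded $U$-module $N$, let
\[
\grade N=\inf\{i\,;\ \Ext^i_U(N,U)\neq0\}.
\]
The \textit{hereditary grade} $\hgrade N$ is the infimum of the grades of all graded subquotients of $N$. The \textit{depth} of $U$ is the grade of the trivial module $\QQ$.
\end{defi}

\begin{lemm}\label{serre}
The class of modules of hereditary grade at least $g$ is closed under subquotients and extensions.
\end{lemm}
\begin{proof}
A subquotient of an extension of $N''$ by $N'$ is an extension of a subquotient of $N''$ by a subquotient of $N'$. Now use the long exact sequence of $\Ext$.
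\end{proof}

The second half of the next proof is the usual ghost lemma, in the form used for levels in \cite{ABIM}.

\begin{lemm}\label{vanish}
Let $M$ be admissible with $\grade h(M)\geq g$, and let $\varphi:R\to M$ be a morphism whose restriction to $\mm^g$ is zero in $\DD(R)$. Then $\varphi(1)$ is a coboundary in $\ov M$.
\end{lemm}
\begin{proof}
An $R$-linear homotopy equivalence induces a homotopy equivalence on fibres. By Proposition \ref{transfer} we may thus assume that $M$ is minimal. For $1\leq j\leq g$, consider the projection
\[
q_j:M/\mm^{j+1}M\longrightarrow M/\mm^jM.
\]
We claim that $q_jf=0$ for every morphism $f$ in $\DD(R)$ from a shift of $\QQ$ to $M/\mm^{j+1}M$.

Represent $f$ by a cocycle of $C/C^{(j+1)}$, with $C$ as in Lemma \ref{ext}. Suppose that this cocycle lies in filtration $i<j$. Since $i+1\leq j$, its image in $C^{(i)}/C^{(i+1)}$ is a cocycle of the complex of Lemma \ref{ext}. That complex is exact in position $i$, because $i<g$. After subtracting a coboundary, our cocycle lies in filtration $i+1$. Repeating this, we reach filtration $j$, and the claim follows. It extends at once to morphisms from direct sums of shifts of $\QQ$.

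By hypothesis, $\varphi$ factors in $\DD(R)$ through a morphism $\psi:R/\mm^g\to M$. For $0\leq k\leq g$, let $Y_k=\mm^{g-k}/\mm^g$. We show by induction on $k$ that the composition
\[
Y_k\longrightarrow R/\mm^g\stackrel{\psi}{\longrightarrow}M\longrightarrow M/\mm^{g+1-k}M
\]
is zero. This is clear for $Y_0=0$. If it holds for $k-1$, then $Y_k\to M/\mm^{g+2-k}M$ factors through $Y_k/Y_{k-1}$. This quotient is a direct sum of shifts of $\QQ$, so composing with $q_{g+1-k}$ gives zero. The case $k=g$ is the statement of the lemma.
\end{proof}

Now let $A$ be the model of a fibration, as in Example \ref{model}. A semifree $A$-module $Q$ is also semifree over $R$, and its fibre $\ov Q=Q/\mm Q$ is semifree over $\ov A$.

\begin{prop}\label{descent}
Let $g\leq\hgrade H_*(F)$ be a non-negative integer. Let $Q$ be a semifree $A$-module and $\varphi:Q\to A$ a morphism whose restriction to $\mm^gQ$ is zero in $\DD(A)$. Then $\ov\varphi:\ov Q\to\ov A$ is null-homotopic as a morphism of $\ov A$-modules.
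\end{prop}
\begin{proof}
Assume first that $Q$ has a finite basis, and let $M=\Hom_A(Q,A)$. The semifree filtration of $Q$ gives a finite filtration of $M$ whose quotients are shifts of $A$. Hence $M$ is an admissible $R$-module, with fibre $\Hom_{\ov A}(\ov Q,\ov A)$. The long exact sequences of holonomy modules, together with Lemma \ref{serre}, give
\[
\grade h(M)\geq\hgrade h(A)\geq g.
\]
Regard $\varphi$ as a morphism $R\to M$. Under the adjunction
\[
\Hom_{\DD(R)}(\mm^g,M)\cong\Hom_{\DD(A)}(\mm^g\otimes_RQ,A),
\]
its restriction to $\mm^g$ corresponds to the restriction of $\varphi$ to $\mm^gQ$, which is zero. By Lemma \ref{vanish}, $\ov\varphi$ is a coboundary in $\Hom_{\ov A}(\ov Q,\ov A)$.

In general, $Q$ is the directed union of the submodules $Q'$ spanned by finite subsets of a semifree basis and closed under the differential. The hypothesis passes to each $Q'$. The null-homotopies of $\ov\varphi$ on $\ov{Q'}$ form an affine space, which is non-empty by the previous case. It is finite-dimensional, since $\ov A$ has finite type. A directed inverse limit of non-empty finite-dimensional affine spaces is non-empty, and a point of the limit is a null-homotopy of $\ov\varphi$.
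\end{proof}

\section{The category of the fibre}

We use the following description of the rational category. It combines the work of F\'elix and Halperin \cite{FH} with the theorem of Hess \cite{Hess} (see also Section 29 of \cite{FHT}).

\begin{theo}\label{hess}
Let $S$ be the minimal Sullivan model of a space $X$. Then $\cat X\leq c$ if and only if the projection $S\to S/\mm_S^{c+1}$ has a retraction in $\DD(S)$. Equivalently, the inclusion $\mm_S^{c+1}\to S$ is zero in $\DD(S)$.
\end{theo}

The model $A$ of the total space is a Sullivan algebra, but it is minimal only when $\partial=0$. This causes no difficulty.

\begin{lemm}\label{nonminimal}
If $\cat E\leq c$, then $\mm_A^{c+1}\to A$ is zero in $\DD(A)$.
\end{lemm}
\begin{proof}
By Theorem 14.9 of \cite{FHT}, we have $A\cong S\otimes\Lambda(Y\oplus dY)$ with $S$ minimal. As a complex, $\mm_A^{c+1}$ is the direct sum of the subcomplexes $\mm_S^{c+1-i}\otimes\Lambda^i(Y\oplus dY)$, where non-positive powers of $\mm_S$ stand for $S$. These are acyclic for $i>0$. Hence $\mm_S^{c+1}\to\mm_A^{c+1}$ is a quasi-isomorphism. Restriction along $S\to A$ is an equivalence of derived categories, so the result follows from Theorem \ref{hess}.
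\end{proof}

Consider the algebra $T=A\otimes_RP=A\otimes\Lambda\ov W$ and its ideal $\nn=\mm_A\otimes\Lambda\ov W$. The augmentation of $P$ gives a quasi-isomorphism $T\to\ov A$. For $\partial=0$, the next lemma is the main step in the proof of the Mapping Theorem. In general it relies on the factorization of the connecting map through a product of odd spheres, as in \cite{FL}.

\begin{lemm}\label{section}
Assume that $\cat F<\infty$. Then $r=\rank\partial$ is finite, and there is a quasi-isomorphism of algebras $s:\ov A\to T$ such that
\[
s\big(\mm_{\ov A}^{\,j+r}\big)\subseteq\nn^j\quad\text{for all }j\geq0.
\]
\end{lemm}
\begin{proof}
The image of $\partial$ consists of Gottlieb elements of $F$. Since $\cat F$ is finite, it is finite-dimensional and concentrated in odd degrees (see Proposition 28.8 of \cite{FHT}).

Let $\delta:\Omega B\to F$ be the connecting map, and let $L'\subseteq L$ be the image of $\pi_*(\Omega E)\otimes\QQ$. Choose a basis of a complement of $L'$. Multiplying representatives, we obtain a map $\beta:\Sigma\to\Omega B$ from a product $\Sigma$ of $r$ odd spheres, such that $\delta\beta$ is injective on rational homotopy. Likewise, there is a map $\alpha:Y\to\Omega B$ which factors through $\Omega E$ and maps $\pi_*(Y)\otimes\QQ$ isomorphically onto $L'$. Here $Y$ is a weak product of odd spheres and loop spaces of odd spheres. Loop multiplication gives a rational equivalence
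\[
\alpha\cdot\beta:Y\times\Sigma\longrightarrow\Omega B.
\]
The map $\delta$ is the orbit map of the base point under the holonomy action, and $\delta\alpha$ is null-homotopic. Therefore $\delta\circ(\alpha\cdot\beta)$ is homotopic to the projection onto $\Sigma$ followed by $\delta\beta$. It follows that $\delta$ has a Sullivan representative of the form
\[
\rho:\ov A\stackrel{\sigma}{\longrightarrow}\Lambda(u_1,\dots,u_r)\longrightarrow\Lambda\ov W,
\]
where the $u_i$ have odd degree and $\sigma$ is surjective on indecomposables.

Choose $z_1,\dots,z_r\in\ov A$ with $\sigma(z_i)=u_i$, and complete them to a system of free generators of $\ov A$ by elements $z'_\lambda$. After subtracting from each $z'_\lambda$ a polynomial in the $z_i$, we may assume that $\sigma(z'_\lambda)=0$.

Let $s_0$ be a section of the surjective quasi-isomorphism $T\to\ov A$. The algebra $T$ is a model of the homotopy fibre of $E\to B$, and the projection $\pi:T\to T/\nn=\Lambda\ov W$ is a model of $\delta$ (see Section 15 of \cite{FHT}). Hence $\pi s_0$ is homotopic to $\rho$. As $\pi$ is surjective and $\ov A$ is a Sullivan algebra, the covering homotopy property \cite{BG} gives a morphism $s$ homotopic to $s_0$ with $\pi s=\rho$. In particular, $s$ is a quasi-isomorphism and $s(z'_\lambda)\in\nn$.

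Finally, the $z_i$ have odd degree. A non-zero monomial of length at least $j+r$ therefore has at least $j$ factors among the $z'_\lambda$, and so its image lies in $\nn^j$.
\end{proof}

\begin{theo}\label{main}
Let $F\to E\to B$ be a fibration of simply connected spaces of finite rational type, with $\cat F<\infty$. Then
\[
\cat E+\rank\partial\ \geq\ \cat F+\hgrade H_*(F),
\]
where $H_*(F)$ is a module over $H_*(\Omega B)$ through the holonomy action.
\end{theo}
\begin{proof}
We may assume that $c=\cat E$ is finite. Let
\[
g=\min\{\hgrade H_*(F),\,c+1\}\quad\text{and}\quad j=c+1-g.
\]
Choose a semifree resolution $Q\to\mm_A^j$, and let $\varphi:Q\to A$ be its composition with the inclusion. The restriction of $\varphi$ to $\mm^gQ$ takes values in $\mm_A^{c+1}$, so it is zero in $\DD(A)$ by Lemma \ref{nonminimal}. By Proposition \ref{descent}, the morphism $\ov\varphi:\ov Q\to\ov A$ is null-homotopic. If $j=0$, then $\ov\varphi$ is a quasi-isomorphism onto $\ov A$, whose cohomology is non-zero. This is impossible, so $j\geq1$ and $g=\hgrade H_*(F)$.

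Consider the commutative diagram of $T$-modules
\[
\begin{array}{ccccc}
\nn^j=\mm_A^j\otimes_RP&\longleftarrow&Q\otimes_RP&\longrightarrow&\ov Q\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\ov\varphi}\\[2pt]
T&=&T&\longrightarrow&\ov A.
\end{array}
\]
The horizontal arrows are quasi-isomorphisms, because $P$, $Q$ and $A$ are semifree over $R$. Hence the inclusion $\nn^j\to T$ is zero in $\DD(T)$.

Now restrict scalars along the quasi-isomorphism $s$ of Lemma \ref{section}, and let $r=\rank\partial$. The composition
\[
\mm_{\ov A}^{\,j+r}\longrightarrow\ov A\stackrel{s}{\longrightarrow}T
\]
factors through $\nn^j$, so it is zero in $\DD(\ov A)$. As $s$ is an isomorphism in $\DD(\ov A)$, the first arrow is zero as well. Theorem \ref{hess} then gives
\[
\cat F\leq j+r-1=c-g+r.\qedhere
\]
\end{proof}

\begin{rema}
The finiteness of $\cat F$ was only used to control the image of $\partial$. It is not needed when $\partial=0$, and in that case discarding the last term gives the Mapping Theorem. When $F$ is a point, we obtain the Depth Theorem $\depth H_*(\Omega B)\leq\cat B$.
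\end{rema}

\section{Holonomy of bounded growth}

We now estimate the hereditary grade. Since $H_0(F)=\QQ$ is a quotient of $H_*(F)$, we always have $\hgrade H_*(F)\leq\depth U$.

\begin{lemm}\label{union}
Let $N$ be a graded $U$-module of finite type. If all its finitely generated submodules have grade at least $g$, then $\grade N\geq g$.
\end{lemm}
\begin{proof}
Write $N$ as an increasing union of finitely generated submodules $N_k$. In each internal degree there is an exact sequence
\[
0\to{\varprojlim}^1\Ext_U^{i-1}(N_k,U)\to\Ext^i_U(N,U)\to\varprojlim\Ext_U^i(N_k,U)\to0,
\]
whose outer terms vanish for $i<g$.
\end{proof}

\begin{coro}\label{finite}
In the situation of Theorem \ref{main}, assume that every class in $H_*(F)$ generates a finite-dimensional $H_*(\Omega B)$-module. Then
\[
\cat E+\rank\partial\ \geq\ \cat F+\depth H_*(\Omega B).
\]
This applies, in particular, whenever $H_*(F)$ is finite-dimensional.
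\end{coro}
\begin{proof}
The hypothesis passes to subquotients. A finite-dimensional graded $U$-module is an iterated extension of shifts of $\QQ$, so its grade is at least $\depth U$. By Lemma \ref{union}, $\hgrade H_*(F)\geq\depth U$.
\end{proof}

\begin{coro}\label{growth}
In the situation of Theorem \ref{main}, assume that $\pi_*(B)\otimes\QQ$ is finite-dimensional and that $\sum_{i\leq n}\dim H_i(F)=O(n^\kappa)$ for some $\kappa\geq0$. Then
\[
\cat E+\rank\partial\ \geq\ \cat F+\rank\pi_{\mathrm{odd}}(B)-\kappa.
\]
\end{coro}
\begin{proof}
Let $p=\rank\pi_{\mathrm{odd}}(B)=\dim L_{\mathrm{even}}$ and $U_0=U(L_{\mathrm{even}})$. Every subquotient of $H_*(F)$ satisfies the same growth condition. By Lemma \ref{union}, it suffices to show that a finitely generated module $N$ with this growth has grade at least $p-\kappa$.

The algebra $U$ is free of finite rank over $U_0$, and $\Hom_{U_0}(U,U_0)$ is a free $U$-module of rank one \cite{BF}. Hence $\Ext^i_U(N,U)\cong\Ext^i_{U_0}(N,U_0)$, up to a shift of internal degree. For a non-zero finitely generated module over the enveloping algebra of a $p$-dimensional Lie algebra, the grade and the Gelfand--Kirillov dimension add up to $p$ (see Chapter 2 of \cite{Bj}). The degrees of $L$ are bounded, so the Gelfand--Kirillov dimension of $N$ is at most $\kappa$.
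\end{proof}

\begin{exam}
Let $B$ be a connected sum of copies of $S^3\times S^3$. Then $H_*(\Omega B)$ has depth $2$. Any fibration over $B$ with a section, and with a finite simply connected complex as fibre, satisfies $\cat E\geq\cat F+2$. For the base $(S^3\vee S^3)^k$ we obtain $\cat E\geq\cat F+k$. In both cases, the trivial fibration gives equality.
\end{exam}

The remaining examples show that the terms of these inequalities are all needed.

\begin{exam}
For the Hopf fibration $S^3\to S^7\to S^4$, the four numbers in Corollary \ref{finite} are equal to $1$. So the rank of $\partial$ cannot be omitted.

For $n\geq2$, consider the $S^3$-fibration over $\CC P^n$ whose Euler class is the square of the generator. It has $\partial=0$, and its total space has the rational homotopy type of $S^2\times S^{2n+1}$. Thus $\cat E=2=\cat F+\depth H_*(\Omega\CC P^n)$, whereas $\cat\CC P^n=n$. So the depth cannot be replaced by the category of the base.
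\end{exam}

\begin{exam}
The map $S^3\vee S^3\to S^3$ collapsing one sphere has homotopy fibre $\Phi=\bigvee_{i\geq0}S^{3+2i}$. For integers $0\leq\kappa\leq p$ and any finite simply connected complex $X$, we get a fibration
\[
X\times\Phi^\kappa\longrightarrow X\times(S^3\vee S^3)^\kappa\times(S^3)^{p-\kappa}\longrightarrow(S^3)^p
\]
with $\partial=0$. The homology of its fibre has growth $O(n^\kappa)$. By the product formula of \cite{FHL}, the fibre has category $\cat X+\kappa$ and the total space has category $\cat X+p$. Hence Corollary \ref{growth} is sharp for all such $p$ and $\kappa$.
\end{exam}

\begin{exam}
Let $B=(S^3)^p$. Pull back $S^3\vee S^3\to S^3$ along each of the $p$ projections, and let $E$ be the fibrewise wedge of the results. The fibre is a wedge of $p$ copies of $\Phi$. Here $U=\QQ[t_1,\dots,t_p]$ and
\[
\widetilde H_*(F)\cong\bigoplus_{i=1}^p U/(t_j\,;\ j\neq i),
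\]
up to a shift of degree. Every non-zero element of $L$ acts injectively on one of the summands, so none acts locally nilpotently. Nevertheless, Corollary \ref{growth} applies with $\kappa=1$ and gives $\cat E\geq\cat F+p-1=p$. This is an equality, since $E$ is $2$-connected of dimension $3p$.
\end{exam}

\begin{rema}\label{open}
Subquotients enter the proof only in Proposition \ref{descent}, through the holonomy of $\Hom_A(Q,A)$. Suppose that $L$ is finite-dimensional and $H_*(F)$ is finitely generated over $U$. Then the proof of Corollary \ref{growth} shows that the grade and the hereditary grade of $H_*(F)$ agree, since Gelfand--Kirillov dimension does not increase on passing to subquotients. In general they may differ: over a free algebra on two generators, a module of grade one can contain a free submodule. We do not know whether Theorem \ref{main} holds for every base with the ordinary grade in place of the hereditary grade.
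\end{rema}

\end{document}
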